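\documentclass[a4paper,12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ord}{ord}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{The Kleitman--Lemke conjecture for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite group. A sequence over $G$ is tiny if the reciprocals
of the orders of its terms add up to at most $1$. Let $\mathsf t(G)$ be
the least $\ell$ for which any $\ell$ elements of $G$, repetitions
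allowed, contain a tiny product-one subsequence. Kleitman and Lemke
conjectured in 1989 that $\mathsf t(G)\le |G|$.

Geroldinger settled the abelian case in 1993. We prove the inequality for
all finite groups, in the stronger form
$\mathsf t(G)\le \mathsf t(H)+|G|-|H|$ for every subgroup $H$. Among
groups of odd order, $\mathsf t(G)=|G|$ holds only for the cyclic ones.
As usual, the terms of a product-one sequence may be multiplied in any
order. When the order is prescribed, we obtain the bound $|G|$ for all
$p$-groups and the bound $O(|G|\log\log|G|)$ in general.
\end{abstract}

\noindent\textbf{Keywords.}
Zero-sum; Kleitman--Lemke conjecture; cross number; product-one sequence;
graph pebbling.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 11B75; Secondary 20D60, 05C57.

\section{Introduction}

Among any $n$ integers there is a nonempty selection whose sum is
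divisible by $n$. In answer to a question of Erd\H{o}s and Lemke, Lemke
and Kleitman \cite{LK} showed that the selected integers $a_i$ can be
required to satisfy $\sum\gcd(a_i,n)\le n$ as well. This condition makes
sense in any finite group $G$. The \emph{cross number} of a sequence over
$G$ is the sum of the reciprocals of the orders of its terms, and the
sequence is \emph{tiny} if its cross number is at most $1$. A nonempty
sequence is \emph{product-one} if some ordering of its terms multiplies
to the identity. We write $\mathsf t(G)$ for the least length that forces
a tiny product-one subsequence. The theorem of Lemke and Kleitman then
reads $\mathsf t(C_n)=n$.

In the same paper, Kleitman and Lemke conjectured that
$\mathsf t(G)\le|G|$ for every finite group $G$. Chung \cite{Chung},
following a suggestion of Lagarias and Saks, reproved the cyclic case by
means of a pebbling game on the divisors of $n$; see also Denley
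\cite{Denley}. Geroldinger \cite{Geroldinger} proved the conjecture for
all abelian groups, and Elledge and Hurlbert \cite{EH} later gave a
pebbling proof of his theorem. Girard \cite{Girard} showed that
$\mathsf t(G)$ grows linearly with the exponent for abelian groups of
bounded rank. For nonabelian groups, as far as we know, only special
families and groups of small order have been treated. Our main result
covers every finite group.

\begin{theorem}\label{theorem:main}
Let $G$ be a finite group and let $H$ be a subgroup of $G$. Then
$$\mathsf t(G)\le \mathsf t(H)+|G|-|H|.$$
In particular, $\mathsf t(G)\le|G|$.
\end{theorem}

The bound $|G|$ is attained in three familiar families. In a cyclic group
of order $n$, take $n-1$ copies of a generator. In a dihedral group of
order $2n$, take $n-1$ copies of a rotation of order $n$ and each
reflection once. In an elementary abelian $2$-group, take each involution
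once. None of these sequences has a tiny product-one subsequence. In odd
order, only the first family remains.

\begin{theorem}\label{theorem:odd}
If a finite group $G$ has a noncyclic subgroup of odd order, then
$\mathsf t(G)<|G|$. Thus a group of odd order satisfies
$\mathsf t(G)=|G|$ if and only if it is cyclic.
\end{theorem}

The conjecture also admits a stronger reading, in which the chosen terms
must be multiplied in the order in which they are given. We do not prove
this version for all groups. The next theorem proves it for a class
containing all $p$-groups, and loses a doubly logarithmic factor in
general. For a nontrivial cyclic group $D$, let $p_D$ be the least prime
divisor of $|D|$.

\begin{theorem}\label{theorem:ordered}
Let $G$ be a finite group, and put
$$n=1+\sum_{D}\Bigl(1-\frac1{p_D}\Bigr)|D|,$$
where $D$ runs over the nontrivial cyclic subgroups of $G$. For any
$g_1,\ldots,g_n\in G$ there are indices $i_1<\cdots<i_r$, with $r\ge1$,
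such that
$$g_{i_1}\cdots g_{i_r}=1
\qquad\text{and}\qquad
\sum_{j=1}^r\frac1{\ord(g_{i_j})}\le1.$$
If every element of $G$ has prime power order, then $n=|G|$. In general,
$n=O(|G|\log\log|G|)$ for $|G|\ge3$.
\end{theorem}

Our approach resembles in part the work of Qu and Wang \cite{QW} on the Gao
constant of the Heisenberg group. They extract a maximal family of
$p$-term blocks whose products fall into a smaller subgroup, and play two
situations against each other. Either the sequence is concentrated in one
abelian subgroup, or it contains mixed blocks, whose orderings give many
products by a theorem of Volkmann \cite{Volkmann}. We carry out a similar
extraction in all cyclic subgroups of $G$, one layer at a time. Either a
maximal extraction from a layer loses few terms, or so many terms are
concentrated in that layer, which centralizes a cyclic subgroup of prime
power order, that it contains a solution by itself. The counting is done
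with Chung's game. Lemma~\ref{lemma:pebbling} extends her theorem, and her
device of counting occupied vertices, from divisor lattices to the poset
of cyclic subgroups of an arbitrary group. The orderings of mixed blocks
enter in Theorem~\ref{theorem:odd}, where we count their products by the
polynomial method of Alon, Nathanson and Ruzsa \cite{ANR}.

Section~2 fixes the notation and describes the game. Section~3 contains
the quoted results and the lemmas, and the three theorems are proved in
Section~4.

\section{Notation and terminology}

Let $G$ be a finite group, written multiplicatively with identity $1$.
Euler's function is denoted by $\phi$. If $C$ is a cyclic group and $p$ is
a prime dividing $|C|$, then $C^p$ is the subgroup of index $p$ in $C$.

A \emph{sequence} $S=g_1\bdot\ldots\bdot g_\ell$ over $G$ is a finite
multiset of elements of $G$, and $|S|=\ell$ is its length. The symbol
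$g^{[k]}$ stands for $k$ copies of $g$. Subsequences are submultisets, and
several of them are \emph{disjoint} if their concatenation is again a
subsequence. We write $\pi(S)$ for the set of products of all the terms of
$S$, taken in every possible order, and we put
$$\mathsf k(S)=\sum_{i=1}^{\ell}\frac1{\ord(g_i)}.$$

\begin{definition}
A nonempty sequence $T$ is a \emph{tiny product-one sequence} if
$1\in\pi(T)$ and $\mathsf k(T)\le1$. The constant $\mathsf t(G)$ is the
least $\ell$ such that every sequence of length $\ell$ over $G$ has a tiny
product-one subsequence.
\end{definition}

This constant is finite, because $g^{[\ord(g)]}$ is a tiny product-one
sequence for every $g\in G$. For the trivial group it equals $1$.

We now describe the game. A nonempty set $X\subseteq G$ is
\emph{power-closed} if $\langle g\rangle\subseteq X$ for all $g\in X$. Let
$\cC(X)$ be the set of cyclic subgroups contained in $X$. Its members are
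called \emph{vertices}, and the trivial subgroup is the \emph{root}. A
\emph{distribution} is a function $f:\cC(X)\to\mathbb N_0$, and we think
of $f(C)$ as the number of pebbles on $C$. Put
$$|f|=\sum_{C}f(C)
\qquad\text{and}\qquad
\|f\|=|f|+\bigl|\{C:f(C)>0\}\bigr|.$$
Note that $\|f\|\le2|f|$.

For a prime $p$ dividing $|C|$, a \emph{$p$-move} at $C$ removes $p$
pebbles from $C$ and places one pebble on $C^p$. We say that $f$
\emph{reaches $k$} if some series of moves, possibly empty, leaves at
least $k$ pebbles on the root. Two facts will be used without comment. If
$f_1$ reaches $k_1$ and $f_2$ reaches $k_2$, then $f_1+f_2$ reaches
$k_1+k_2$. Any $k|C|$ pebbles on a single vertex $C$ reach $k$.

\begin{definition}
Let $X$ be power-closed and let $q$ be a prime. Let $Q\ne1$ be maximal
among the cyclic $q$-subgroups contained in $X$. The \emph{layer} $\cL$ of
$Q$ is the set of vertices in $\cC(X)$ whose Sylow $q$-subgroup is $Q$.
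With it we associate
\begin{align*}
X'&=\{g\in X:\langle g\rangle\notin\cL\},\\
L&=\{g\in X:q\nmid\ord(g)\text{ and }\langle Q,g\rangle\in\cL\},\\
N&=|Q|\,|L|.
\end{align*}
\end{definition}

\section{Some necessary lemmas}

We first record three known results.

\begin{lemma}\label{lemma:abelian}
Let $p$ be a prime.
\begin{enumerate}
\item Every sequence of length $p$ over $C_p$ has a product-one
subsequence. A sequence of length $p-1$ with no such subsequence consists
of $p-1$ copies of one generator.
\item Every sequence of length $3p-2$ over $C_p\times C_p$ has a
product-one subsequence of length at most $p$.
\end{enumerate}
\end{lemma}

Part (i) is classical, and part (ii) is due to Olson \cite{Olson}.

\begin{lemma}[Miller and Moreno \cite{MM}]\label{lemma:minimal}
Let $H$ be a noncyclic group of odd order whose proper subgroups are all
cyclic. Then either $H\cong C_p\times C_p$ for a prime $p$, or
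$H=\langle y\rangle\rtimes\langle x\rangle$, where $\ord(y)=q$ and
$\ord(x)=p^a$ for primes $p\mid q-1$, and $x$ induces an automorphism of
order $p$ on $\langle y\rangle$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.2]{Alon}}]\label{lemma:CN}
Let $F$ be a polynomial in two variables $U,V$ over a field. Suppose that
$F$ has degree $i+j$ and that its coefficient of $U^iV^j$ is nonzero. If
$A$ and $B$ are subsets of the field with $|A|>i$ and $|B|>j$, then $F$
does not vanish identically on $A\times B$.
\end{lemma}

The following consequence will count the products of mixed pairs.

\begin{lemma}\label{lemma:pairs}
Let $q$ be an odd prime and let $s\in\mathbb F_q\setminus\{0,1,-1\}$. If
$A\subseteq\mathbb F_q$ and $3\le|A|<q$, then
$$\bigl|\{u+sv:u,v\in A,\ u\ne v\}\bigr|>|A|.$$
\end{lemma}

\begin{proof}
Put $k=|A|$, and suppose that the set in question lies in a set $E$ of
size $k$. The polynomial
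$$F=(U-V)\prod_{e\in E}(U+sV-e)$$
has degree $k+1$ and vanishes on $A\times A$. Its coefficients of
$U^{k-1}V^2$ and $U^2V^{k-1}$ are, respectively,
$$ks\Bigl(\frac{(k-1)s}2-1\Bigr)
\qquad\text{and}\qquad
ks^{k-2}\Bigl(s-\frac{k-1}2\Bigr).$$
Since $k\ge3$, Lemma~\ref{lemma:CN} forces both to be zero. As $ks\ne0$ in
$\mathbb F_q$, this gives $(k-1)s=2$ and $2s=k-1$. Hence $s^2=1$, a
contradiction.
\end{proof}

The next lemma translates moves into the extraction of blocks. Given a
sequence $S$, let $f_S$ be the distribution that has one pebble on
$\langle g\rangle$ for each term $g$ of $S$.

\begin{lemma}\label{lemma:blocks}
Let $S$ be a sequence over $G$.
\begin{enumerate}
\item If $f_S$ reaches $k$, then $S$ has $k$ disjoint tiny product-one
subsequences.
\item Let $H$ be a subgroup of $G$. If some series of moves, starting from
$f_S$, leaves at least $\mathsf t(H)$ pebbles on $\cC(H)$, then $S$ has a
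tiny product-one subsequence.
\end{enumerate}
\end{lemma}

\begin{proof}
We attach to each pebble a nonempty subsequence $T$ of $S$ and an element
$x\in\pi(T)$. The attached subsequences will be disjoint, and a pebble on
$C$ will satisfy
\begin{equation}\label{equation:invariant}
x\in C\qquad\text{and}\qquad\mathsf k(T)\le\frac1{|C|}.
\end{equation}
At the start, $T$ is the single term that gave rise to the pebble.

Consider a $p$-move at $C$ that uses pebbles with data
$(T_1,x_1),\ldots,(T_p,x_p)$. By Lemma~\ref{lemma:abelian}(i), applied to
$C/C^p$, there is a nonempty set $I$ of indices with
$x=\prod_{i\in I}x_i\in C^p$. Let $T$ be the concatenation of the $T_i$
with $i\in I$. Multiplying these blocks one after another shows that
$x\in\pi(T)$, and $\mathsf k(T)\le p/|C|=1/|C^p|$. We attach $(T,x)$ to
the new pebble. Thus \eqref{equation:invariant} is preserved, and taking
$C=1$ gives (i).

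For (ii), the elements $x$ attached to the pebbles on $\cC(H)$ form a
sequence over $H$ of length at least $\mathsf t(H)$. It has a tiny
product-one subsequence. Replace each term $x$ of this subsequence by its
block $T$. The result is a product-one subsequence of $S$. It is tiny,
because \eqref{equation:invariant} gives $\mathsf k(T)\le1/\ord(x)$.
\end{proof}

\begin{lemma}\label{lemma:layer}
Let $\cL$ be a layer of a power-closed set $X$, with associated data $q$,
$Q$, $X'$, $L$ and $N$.
\begin{enumerate}
\item The sets $L$ and $X'$ are power-closed, $L\subseteq X'\subsetneq X$,
and $\cC(X)$ is the disjoint union of $\cC(X')$ and $\cL$.
\item The map $D\mapsto Q\times D$ is a bijection from $\cC(L)$ to $\cL$
that respects $p$-moves for all $p\ne q$. A $q$-move at a vertex of $\cL$
places a pebble on $\cC(X')$.
\item We have $|X|-|X'|=(1-1/q)N$ and $|X'|\ge N/q$.
\end{enumerate}
\end{lemma}

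\begin{proof}
If a vertex of $\cC(X)$ contains a member of $\cL$, then its Sylow
$q$-subgroup contains $Q$, and so equals $Q$ by maximality. Hence $X'$ is
power-closed. Every member of $\cL$ is uniquely of the form $Q\times D$
with $q\nmid|D|$. If $Q\times D\in\cL$, then $Q\times D_0\in\cL$ for every
subgroup $D_0$ of $D$. The remaining assertions of (i) and (ii) follow.

The $N$ products $zx$ with $z\in Q$ and $x\in L$ are distinct elements of
$X$, since $z$ and $x$ are the $q$-part and the $q'$-part of $zx$. Those
in which $z$ generates $Q$ make up $X\setminus X'$. The other $N/q$
products lie in $X'$. This proves (iii).
\end{proof}

We come to the central lemma. Its three parts are proved together.

\begin{lemma}\label{lemma:pebbling}
Let $X\subseteq G$ be power-closed and let $f$ be a distribution on
$\cC(X)$.
\begin{enumerate}
\item For every layer of $X$, either $f$ reaches $1$, or some series of
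moves leaves at least $|f|-(|X|-|X'|)$ pebbles on $\cC(X')$.
\item If $|f|\ge|X|$, then $f$ reaches $1$.
\item If $k\ge2$ is an integer and $\|f\|>k|X|$, then $f$ reaches $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|X|$. If $X=\{1\}$, then there is no layer, all the
pebbles lie on the root, and $\|f\|\le|f|+1$. So the lemma holds in this
case.

Let $X\ne\{1\}$ and fix a layer $\cL$. Write $f=f'+f''$, where $f'$ is
supported on $\cC(X')$ and $f''$ on $\cL$. By
Lemma~\ref{lemma:layer}(i), the induction hypothesis applies to $X'$ and
to $L$.

\medskip
\noindent\textbf{Claim 1.}
Let $j\ge1$ be an integer. If a distribution $h$ supported on $\cL$
satisfies $\|h\|>jN$, then $h$ reaches $j$.

\smallskip
\noindent{\sl Proof of Claim 1.}
View $h$ as a distribution on $\cC(L)$ by means of
Lemma~\ref{lemma:layer}(ii). Since $j|Q|\ge2$ and $\|h\|>j|Q||L|$, part
(iii) for $L$ moves $j|Q|$ pebbles to the vertex $Q$. These reach $j$.
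\hfill$\square$

\medskip
We now prove (i). By Claim~1 we may assume that $\|f''\|\le N$. Make as
many $q$-moves as possible at the vertices of $\cL$. A vertex with $c>0$
pebbles sends $\lfloor c/q\rfloor$ pebbles to $\cC(X')$, and
$$c-\Bigl\lfloor\frac cq\Bigr\rfloor
\le c-\frac{c-q+1}q=\Bigl(1-\frac1q\Bigr)(c+1).$$
Sum this over the occupied vertices of $\cL$. The number of pebbles now on
$\cC(X')$ falls short of $|f|$ by at most
$$\Bigl(1-\frac1q\Bigr)\|f''\|\le\Bigl(1-\frac1q\Bigr)N=|X|-|X'|.$$
This proves (i) for every layer. Part (ii) follows from (i) and from part
(ii) for $X'$.

For (iii) we choose a layer for which $q$ is the least prime dividing the
order of an element of $X$. Then $L$ contains no involution, so each
nontrivial member of $\cC(L)$ has at least two generators. Hence
\begin{equation}\label{equation:layersize}
|\cL|=|\cC(L)|\le\frac{|L|+1}2.
\end{equation}
Put $u=\|f'\|$, $v=\|f''\|$ and $\delta=|X'|-N/q$. By
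Lemma~\ref{lemma:layer}(iii), we have $\delta\ge0$ and $|X|=N+\delta$. The
hypothesis of (iii) becomes
\begin{equation}\label{equation:uv}
u+v>kN+k\delta.
\end{equation}
By Claim~1 we may assume that $v\le kN$, and then
\begin{equation}\label{equation:delta}
u>k\delta.
\end{equation}

Suppose first that $|f'|\ge|X'|$. Let $i$ be the largest integer that $f'$
reaches. Then $i\ge1$ by part (ii) for $X'$, and we may assume that
$i\le k-1$. Since $f'$ does not reach $i+1\ge2$, part (iii) for $X'$ gives
$u\le(i+1)(N/q+\delta)$. It follows from \eqref{equation:uv} that
$$v>kN-\frac{i+1}qN+(k-i-1)\delta\ge(k-i)N,$$
where we used $(i+1)/q\le i$. By Claim~1, $f''$ reaches $k-i$. So $f$
reaches $k$.

It remains to treat the case in which $r=|X'|-|f'|$ is positive. Here we
borrow $r$ pebbles from the layer.

\medskip
\noindent\textbf{Claim 2.}
We have $v-qr>(k-1)N$.

\smallskip
\noindent{\sl Proof of Claim 2.}
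Since $qr=N+q\delta-q|f'|$, inequality \eqref{equation:uv} gives
$$v-qr>(k-1)N+\bigl(q|f'|-u\bigr)-(q-k)\delta.$$
So it suffices to show that $q|f'|-u\ge(q-k)\delta$. Recall that
$u\le2|f'|$. If $k\ge q$, then the left side is nonnegative and the right
side is nonpositive. If $k<q$, then \eqref{equation:delta} and $k\ge2$
yield
$$(q-k)\delta\le\frac{qu}k-u\le\frac{qu}2-u\le q|f'|-u.$$
This proves Claim 2. \hfill$\square$

\medskip
We now make $r$ successive $q$-moves, each at a vertex of $\cL$ that holds
at least $q+1$ pebbles at the time. Such a move does not empty its vertex,
so it lowers the value of $\|\cdot\|$ on $\cL$ by exactly $q$. To see that
all $r$ moves are available, let $h$ be the distribution on $\cL$ after
fewer than $r$ of them. By Claim~2,
$$\|h\|\ge v-q(r-1)>(k-1)N+q\ge q(|L|+1).$$
If no vertex held more than $q$ pebbles, then \eqref{equation:layersize}
would give
$$\|h\|\le\frac{(q+1)(|L|+1)}2\le q(|L|+1).$$
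So the next move can be made.

After the $r$ moves there are $|X'|$ pebbles on $\cC(X')$, and they reach
$1$ by part (ii) for $X'$. The distribution $h$ left on $\cL$ has
$\|h\|=v-qr>(k-1)N$, so it reaches $k-1$ by Claim~1. Thus $f$ reaches $k$,
and the induction is complete.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $S$ be a sequence over $G$ of length $\mathsf t(H)+|G|-|H|$. By
Lemma~\ref{lemma:blocks}(i), we may assume that $f_S$ does not reach $1$.

Consider a power-closed set $X$ with $H\subsetneq X\subseteq G$. An
element of $X\setminus H$ is a product of powers of itself that have prime
power order, and one of these powers lies outside $H$. Hence $X$ has a
layer whose subgroup $Q$ is not contained in $H$. No vertex of this layer
is a subgroup of $H$, and therefore $H\subseteq X'$.

Starting from $G$, we obtain in this way a chain
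$$G=X_0\supsetneq X_1\supsetneq\cdots\supsetneq X_m=H$$
in which each $X_{i+1}$ arises from $X_i$ by removing a layer. Apply
Lemma~\ref{lemma:pebbling}(i) at each step to the pebbles on $\cC(X_i)$.
The first alternative never occurs, so we end with at least
$$|S|-\sum_{i=0}^{m-1}\bigl(|X_i|-|X_{i+1}|\bigr)
=|S|-|G|+|H|=\mathsf t(H)$$
pebbles on $\cC(H)$. By Lemma~\ref{lemma:blocks}(ii), $S$ has a tiny
product-one subsequence. The bound $\mathsf t(G)\le|G|$ is the case $H=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:odd}]
Let $H$ be a minimal noncyclic subgroup of $G$ of odd order. By
Theorem~\ref{theorem:main}, it suffices to prove that $\mathsf t(H)<|H|$.
If $H\cong C_p\times C_p$, then Lemma~\ref{lemma:abelian}(ii) gives
$\mathsf t(H)\le3p-2<p^2$. So let
$H=\langle y\rangle\rtimes\langle x\rangle$ be as in
Lemma~\ref{lemma:minimal}, of order $qp^a$. Suppose, for a contradiction,
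that a sequence $S$ of length $qp^a-1$ over $H$ has no tiny product-one
subsequence.

\medskip
\noindent\textbf{Claim 3.}
We have $a=1$.

\smallskip
\noindent{\sl Proof of Claim 3.}
The subgroup $Z=\langle x^p\rangle$ is central, and $H/Z$ is nonabelian of
order $pq$. Put $K=\langle y,x^p\rangle$, a subgroup of order $qp^{a-1}$.
By Theorem~\ref{theorem:main}, at most $qp^{a-1}-1$ terms of $S$ lie in
$K$.

An element outside $K$ has order $p$ modulo $Z$ and generates $H$ modulo
$\langle y\rangle$. Hence it generates one of the $q$ Sylow $p$-subgroups
of $H$, each of which contains $Z$ with index $p$. Let $c_1,\ldots,c_q$ be
the values of $f_S$ on these subgroups. We can move
$\sum_i\lfloor c_i/p\rfloor$ pebbles to $Z$. Since $f_S$ does not reach
$1$, this number is at most $p^{a-1}-1$. Therefore
$$qp^a-1=|S|\le(qp^{a-1}-1)+p(p^{a-1}-1)+q(p-1).$$
This rearranges to $(p^{a-1}-1)\bigl(q(p-1)-p\bigr)\le0$. As $q>p$, we
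conclude that $a=1$. \hfill$\square$

\medskip
We may now identify $H$ with the group of maps $z\mapsto sz+c$ on
$\mathbb F_q$, where $c\in\mathbb F_q$ and $s$ lies in the subgroup $R$ of
order $p$ in $\mathbb F_q^{\times}$. This group is the union of the
translation subgroup, of order $q$, and the $q$ point stabilizers, of
order $p$. By Lemma~\ref{lemma:abelian}(i), the former contains at most
$q-1$ terms of $S$ and each stabilizer at most $p-1$. These bounds add up
to $pq-1=|S|$, so all of them are attained.

Lemma~\ref{lemma:abelian}(i) now shows that, for each $u\in\mathbb F_q$,
the sequence $S$ contains $p-1$ copies of a single map
$$g_u:z\longmapsto s_u(z-u)+u,\qquad s_u\in R\setminus\{1\}.$$
For $s\in R\setminus\{1\}$, put $A_s=\{u\in\mathbb F_q:s_u=s\}$. Since $p$
is odd, we have $s\ne-1$ and $s^2\in R\setminus\{1,s\}$.

\medskip
\noindent\textbf{Claim 4.}
If $u,v\in A_s$ are distinct, then $w=(u+sv)/(1+s)$ belongs to $A_{s^2}$.

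\smallskip
\noindent{\sl Proof of Claim 4.}
The composition $g_ug_v$ is the map $z\mapsto s^2z+(1-s)(u+sv)$. It is not
the identity, and it fixes $w$. Hence $g_ug_v=g_w^{\,j}$ for some $j$ with
$1\le j\le p-1$. Since $u\ne v$, the point $w$ differs from $u$ and $v$.
If $j\ge2$, then $g_u\bdot g_v\bdot g_w^{[p-j]}$ is a product-one
subsequence of $S$ with at most $p$ terms, all of order $p$. It would be
tiny, so we must have $j=1$. This means that $s_w=s^2$. \hfill$\square$

\medskip
Choose $s$ so that $|A_s|$ is as large as possible. Since $p$ and $q$ are
odd and $p\mid q-1$, we have $q\ge2p+1$. The $p-1$ sets $A_t$ partition
$\mathbb F_q$, and so $|A_s|\ge3$. By Claim~4 the set $A_{s^2}$ is
nonempty, whence $|A_s|<q$. Claim~4 and Lemma~\ref{lemma:pairs} now give
$|A_{s^2}|>|A_s|$, contrary to the choice of $s$.

This proves the first assertion. The second follows, because
$\mathsf t(C_n)=n$.
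\end{proof}

When the order of the terms is prescribed, blocks must not interleave. We
therefore allow only one kind of move at each vertex.

\begin{proof}[Proof of Theorem \ref{theorem:ordered}]
Make $\cC(G)$ into a rooted tree by declaring the parent of $D\ne1$ to be
$D^{p_D}$. For a vertex $C$, put
$$n(C)=1+\sum_{D}\Bigl(1-\frac1{p_D}\Bigr)[D:C],$$
where $D$ runs over the proper descendants of $C$. This is an integer, and
its value at the root is $n$. Let $D_1,\ldots,D_m$ be the children of $C$,
and put $p_i=[D_i:C]$. Grouping the descendants of $C$ according to the
child through which they descend, we obtain
\begin{equation}\label{equation:recursion}
n(C)-1=\sum_{i=1}^m\bigl(p_i\,n(D_i)-1\bigr).
\end{equation}
We say that $g$ \emph{belongs to} $C$ if $\langle g\rangle$ is $C$ or a
descendant of $C$.

\medskip
\noindent\textbf{Claim 5.}
Every ordered list of $n(C)$ elements belonging to $C$ has a nonempty
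sublist whose product, in the given order, lies in $C$ and whose cross
number is at most $1/|C|$.

\smallskip
\noindent{\sl Proof of Claim 5.}
We argue by induction from the leaves towards the root. If some entry
generates $C$, take that entry alone. This always happens when $C$ is a
leaf.

Otherwise, by \eqref{equation:recursion}, at least $p_i\,n(D_i)$ entries
belong to some child $D_i$. Keep exactly that many, and cut them into
$p_i$ consecutive runs of length $n(D_i)$. By induction, each run has a
nonempty sublist with ordered product in $D_i$ and cross number at most
$1/|D_i|$. By Lemma~\ref{lemma:abelian}(i), applied to $D_i/C$, some
nonempty selection of these $p_i$ products multiplies to an element of
$C$. The selected sublists come from different runs and so do not
interleave. Hence their union has ordered product in $C$, and its cross
number is at most $p_i/|D_i|=1/|C|$. \hfill$\square$

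\medskip
Claim~5 for the root is the first assertion of the theorem. For the
others, note that $1+\sum_{D\ne1}\phi(|D|)=|G|$. If $|D|$ is a prime
power, then $(1-1/p_D)|D|=\phi(|D|)$. In general
$|D|/\phi(|D|)=O(\log\log|G|)$, by the classical lower bound for Euler's
function.
\end{proof}

Lemma~\ref{lemma:pebbling} applies to any power-closed set. This gives a
last refinement of Theorem~\ref{theorem:main}.

\begin{corollary}\label{corollary:roots}
Let $G$ be a finite group, let $d$ and $k$ be positive integers, and put
$X=\{g\in G:g^d=1\}$. Every sequence of $k|X|$ terms from $X$ has $k$
disjoint tiny product-one subsequences.
\end{corollary}

\begin{proof}
The set $X$ is power-closed. If $S$ is such a sequence, then
$|f_S|=k|X|$ and $\|f_S\|>k|X|$. So $f_S$ reaches $k$, by
Lemma~\ref{lemma:pebbling}(ii) when $k=1$ and by
Lemma~\ref{lemma:pebbling}(iii) when $k\ge2$. Now apply
Lemma~\ref{lemma:blocks}(i).
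\end{proof}

\end{document}
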